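\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Khovanov homology for links in the lens spaces $L(p,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

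\begin{abstract}
For every $p\ge 1$ we construct a finite-dimensional bigraded Khovanov homology, with coefficients in $\F_2$, for links in the lens space $L(p,1)$. It satisfies the skein exact sequence, it agrees with ordinary Khovanov homology on local links, and its Euler characteristic determines the class of the link in the Kauffman bracket skein module. It comes from a filtered complex, which also gives a Lee type spectral sequence and a Rasmussen invariant.\\
\\ {\it Mathematics Subject Classification 2020:} Primary 57K18; Secondary 57K10, 57K31.
\end{abstract}

\section{Introduction}

Khovanov homology \cite{Kh} assigns to a link in $S^3$ a bigraded vector space whose Euler characteristic is the Jones polynomial. The skein relation becomes an exact sequence, and a deformation due to Lee \cite{Le} leads to Rasmussen's genus bounds \cite{Ra}. The construction starts from a projection of the link to a surface, and extending it to other 3-manifolds is a long-standing problem.

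Lens spaces are the natural first case, since the classical invariants are well understood there. Drobotukhina \cite{Dr} defined a Jones polynomial for links in $\mathbb{RP}^3=L(2,1)$, and Hoste and Przytycki \cite{HP} computed the Kauffman bracket skein module of every $L(p,q)$. Cattabriga, Manfredi and Mulazzani \cite{CMM} carried diagrams, Reidemeister moves, Wirtinger presentations and twisted Alexander polynomials from $\mathbb{RP}^3$ to all lens spaces.

For Khovanov homology the same step has proved harder. Asaeda, Przytycki and Sikora \cite{APS}, Manturov \cite{Ma} and Gabrov\v sek \cite{Ga} treated interval bundles over surfaces. These include the complement of a point in $\mathbb{RP}^3$, where Manolescu and Willis \cite{MW} also constructed a Lee deformation. Rozansky \cite{Ro} and Willis \cite{Wi} treated connected sums of copies of $S^1\times S^2$, and further connected sums appear in \cite{Du}. The case of lens spaces is proposed in \cite{Ga}, and it is the aim of a symplectic program of Boozer \cite{Bz}. Skein lasagna modules \cite{MWW} do give invariants of links in any 3-manifold, but they depend on a bounding 4-manifold and are in general infinite-dimensional.

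In this paper we solve the problem for the lens spaces $L(p,1)$, with $p$ arbitrary. To a framed link $L$ and a class $b\in H_1(L(p,1))$ we associate a finite-dimensional bigraded $\F_2$-vector space $\Kh(L,b)$. It satisfies the skein exact sequence, it recovers ordinary Khovanov homology for links contained in a ball, and it is the first page of a spectral sequence converging to the span of the orientations of $L$ that represent $b$ (Theorem~\ref{main}). Its Euler characteristics determine the skein class of $L$ (Theorem~\ref{skein}). Mirror images give the same results for $L(p,p-1)$. Our method does not cover the remaining lens spaces. We also do not prove functoriality under cobordisms, nor compare the case $p=2$ with \cite{APS}.

For $p>2$ there is no surface on which to draw crossingless diagrams, so we look for an algebraic substitute. We single out a class of complexes of tangles, called pure, from which every tangle can be built. The main point is that, in the solid torus, there are no morphisms of positive degree between pure complexes, even after one adds copies of the attaching curve of the 2-handle of $L(p,1)$. This allows us to use them as the vertices of a resolution.

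Several tools come from earlier work. We use the projectors of Cooper, Krushkal, Hogancamp and Rozansky \cite{CK,CH,Ro}, the derived trace of Gorsky, Hogancamp and Wedrich \cite{GHW}, and Bondarko's weight complexes \cite{Bo}. The definition of purity is modelled on perverse equivalences \cite{CR}, and our main estimate was suggested by the sums over tableaux of Gorsky and Negu\c t \cite{GN,Ne}. The filtration in Section 6 is inspired by the 2-handle formula for lasagna modules \cite{MN} and by the work of Ren and Willis on their Lee deformation \cite{Re,RW}.

In Section 2 we describe links in $L(p,1)$ by tangles, and in Section 3 we collect the facts needed about their complexes. Pure complexes and the main estimate are the subject of Section 4. In Section 5 we pass to the solid torus and obtain the resolution of a link, and in Section 6 we attach a filtered vector space to each of its terms. Invariance is proved in Section 7. Section 8 deals with the skein module and with a Rasmussen invariant.

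\section{Diagrams}

Links and tangles are smooth and framed, and they are unoriented unless we say otherwise. Diagrams carry the blackboard framing.

Let $V\subset S^3$ be a thickened planar annulus. Fix $p\ge1$, and let $\gamma\subset\partial V$ be the positive torus curve that runs $p$ times along the longitude and once along the meridian, framed by $\partial V$. We obtain $L(p,1)$ from $V$ by attaching a 2-handle along $\gamma$ and then a 3-handle. The core $z$ of $V$ identifies $H_1(L(p,1))$ with $\Z/p$.

An \emph{$(m,n)$-tangle} has $m$ upper and $n$ lower ends. We write $ST$ for $S$ stacked over $T$, and $S\sqcup T$ for $S$ placed to the left of $T$. Trivial strands on the right are often omitted. An $(n,n)$-tangle has a \emph{closure} in $V$.

Denote by $1_n$ the trivial braid, by $\sigma_i$ the positive crossing of the strands $i$ and $i+1$, and by $e_i$ the corresponding cup-cap tangle. Let $\theta_n$ be the framed full twist, that is, the $n$-cable of a positive kink, and put $J_n=\theta_n\theta_{n-1}^{-1}$. These framed braids commute with each other, $J_r$ commutes with $\sigma_i$ for $i\ne r-1,r$, and
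\begin{equation}\label{JM}
\sigma_r=J_{r+1}\,\sigma_r^{-1}J_r^{-1}.
\end{equation}
For an $(n,n)$-tangle $T$ define
$$
\omega_n=J_{n+1}\,\sigma_{n+1}\cdots\sigma_{n+p-1},\qquad PT=(T\sqcup 1_p)\,\omega_n .
$$
The braid $\omega_n$ advances the last $p$ points by one place along a circle surrounding the first $n$. Hence the closure of $PT$ is the union of the closure of $T$ with a framed copy of $\gamma$.

\begin{prop}\label{moves}
Every link in $L(p,1)$ is isotopic to the closure of a tangle. Two tangles have isotopic closures in $L(p,1)$ if and only if they are related by the following moves and their inverses:
\begin{itemize}
\item[$M_1$:] isotopy of tangles;
\item[$M_2$:] $ST\to TS$, for an $(m,n)$-tangle $S$ and an $(n,m)$-tangle $T$;
\item[$M_3$:] $T\to (PT)\,e_n$, for an $(n,n)$-tangle $T$ with $n\ge1$.
\end{itemize}
Moreover, a move $M_3$ can be undone by moves $M_1$, $M_2$ and one further move $M_3$ in the forward direction.
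\end{prop}

\begin{proof}
By general position a link can be pushed into $V$, and an isotopy in $L(p,1)$ decomposes into isotopies in $V$ and framed band sums with $\gamma$. Isotopies in $V$ are generated by $M_1$ and $M_2$. Given a band sum, shrink the band towards its end on $\gamma$, dragging the link along. It becomes a flat band between the strands $n$ and $n+1$ of some $PT$, and this is $M_3$. Finally, a slide over the 2-handle is undone, up to isotopy in $V$, by a second slide.
\end{proof}

\section{Complexes of tangles}

This section fixes our conventions for Bar-Natan's theory \cite{BN2} and describes how the full twist acts in it.

Let $\F=\F_2$ and $R=\F[H]$. We use the Frobenius algebra $R[x]/(x^2+Hx)$, with counit $1\mapsto0$, $x\mapsto1$. Let $\cB(m,n)$ be the associated $R$-linear category of \emph{flat} (crossingless) $(m,n)$-tangles and dotted cobordisms. Its morphism spaces are free $R$-modules, and a tube between two sheets equals the sum of a dot on the first, a dot on the second, and $H$. An undotted cobordism $\Sigma$ has quantum degree $\chi(\Sigma)-(m+n)/2$, while a dot and $H$ have degree $-2$.

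Let $\cK(m,n)$ be the dg category of bounded complexes of finite sums of shifted flat tangles. The homological degree $h$ and the quantum degree $j$ take values in $\frac12\Z$. Differentials have bidegree $(1,0)$, and each complex has its homological degrees in a single coset of $\Z$.

A crossing is represented by the saddle from its $0$-resolution, placed in bidegree $(-\frac12,-\frac12)$, to its $1$-resolution, placed in bidegree $(\frac12,\frac12)$. The $0$-resolution of $\sigma_i$ is the trivial braid. We use the same letter for a tangle diagram and its complex. Framed isotopies induce homotopy equivalences of bidegree zero, a positive kink is equivalent to the shift $(-\frac12,-\frac32)$, and isotopic cobordisms induce homotopic maps \cite{BN2}. There are no signs, because the characteristic is 2.

Stacking and $\sqcup$ extend to complexes, so $P$ is a dg functor. The dual $C^\vee$ is obtained by turning flat tangles upside down, reversing cobordisms and negating degrees. The dual of a braid is its inverse. Up to a quantum shift, stacking with $C^\vee$ is adjoint on both sides to stacking with $C$. For $C\in\cK(n,n)$, let $Z(C)$ be the complex of $R$-modules given by the closure of $C$ in $S^3$. Up to a quantum shift, $\Hom(C,D)=Z(C^\vee D)$.

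Setting $H=1$ is an exact functor on graded $R$-modules, and it gives the characteristic two version of Lee's theory \cite{Le,Ra,Tu,BM}. We recall its structure. For orientations $o,o'$ of the upper and lower ends of a flat tangle $a$, let $a(o,o')$ be the $\F$-span of the orientations of $a$ that extend them. At $H=1$ the idempotents $x$ and $1+x$ give
\begin{equation}\label{ss}
\Hom(a,a')=\bigoplus_{o,o'}\Hom_\F\big(a(o,o'),a'(o,o')\big),
\end{equation}
so the category becomes semisimple. For a complex $C$, we denote by $C(o,o')$ the homology of the corresponding complex of vector spaces. Stacking corresponds to the product of matrices of vector spaces.

If $T$ is a tangle, then $T(o,o')$ has as a basis the orientations of $T$ that extend $(o,o')$, and an orientation of writhe $w$ lies in homological degree $-w/2$. A dotted cobordism sends an orientation to the sum of the final orientations of its admissible extensions over the cobordism. Here each dot admits exactly one of the two orientations of the component on which it lies. In particular, isotopies preserve these bases.

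The \emph{flux} of $o$ is the number of upward points minus the number of downward points. The space $C(o,o')$ vanishes unless $o$ and $o'$ have the same flux. For $C\in\cK(n,n)$, the homology of $Z(C)$ at $H=1$ is
$$
\Lambda(C)=\bigoplus_o C(o,o)=\bigoplus_{k\in\Z}\Lambda_k(C),
$$
where $\Lambda_k$ collects the summands of flux $k$. Let $U$ be the span of the two orientations $\up,\dn$ of $\gamma$, whose fluxes are $p$ and $-p$. Naturally in $C$, we have
\begin{equation}\label{LP}
\Lambda(PC)=\Lambda(C)\otimes U .
\end{equation}
The writhe of $\omega_n$ shows that the homological degree of $\Lambda_k(C)$ is lowered by $p/2+k$ in $\Lambda_k(C)\otimes\up$, and by $p/2-k$ in $\Lambda_k(C)\otimes\dn$.

We also need the homotopy category $\cD(m,n)$ of bounded above complexes of arbitrary sums of shifted flat tangles. Through $C\mapsto\Hom(-,C)$, these are bounded above complexes of projective $\cB(m,n)$-modules. Let $\tp C$ be the highest degree in which some $\Hom(a,C)$, with $a$ flat, has homology. Then $C$ is equivalent to a complex in degrees $\le\tp C$, so that $\tp(CD)\le\tp C+\tp D$.

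\begin{lem}\label{central}
The dg bimodules $(a,c)\mapsto\Hom(a,\theta_mc)$ and $(a,c)\mapsto\Hom(a,c\,\theta_n)$ over $\cB(m,n)$ are isomorphic in the derived category, by an isomorphism which for each $c$ is induced by an isotopy. In particular $\theta_mC\simeq C\theta_n$ for all $C\in\cD(m,n)$.
\end{lem}

\begin{proof}
We may assume $m+n>0$. A full rotation of $c$ gives a homotopy equivalence $c\to\theta_mc\,\theta_n^{-1}$. By functoriality, these equivalences commute up to homotopy with undotted cobordisms. They also commute with a dot at an end of $c$. Indeed, moving a dot through a crossing changes it by $H$ up to homotopy, and each strand of a full twist passes through an even number of crossings. By the tube relation, these morphisms generate $\cB(m,n)$ over $R$.

Thus the bimodule $\Hom(a,\theta_mc\,\theta_n^{-1})$ has homology only in degree zero, and this homology is the bimodule $\Hom(a,c)$. A complex with homology in one degree is isomorphic to that homology in the derived category. Stacking with $\theta_n$ gives the first claim, and tensoring with $C$ gives the second.
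\end{proof}

The \emph{through-degree} of a flat tangle is the number of its arcs that join an upper end to a lower end. Let $\cD_{\le t}$ consist of the complexes equivalent to one made of tangles of through-degree at most $t$. Let $\cD_{>t}$ consist of those $C$ for which $\Hom(a,C)$ is acyclic whenever $a$ has through-degree at most $t$. There are no non-zero morphisms from the first class to the second. Both classes are preserved by stacking with any complex on either side; for the second this follows by adjunction.

Restrict the module $\Hom(-,C)$ to the tangles of through-degree at most $t$, and resolve it by representable modules. This gives an exact triangle
$$
C_{\le t}\to C\to C_{>t},\qquad C_{\le t}\in\cD_{\le t},\quad C_{>t}\in\cD_{>t},
$$
unique up to isomorphism, with $\tp C_{\le t}\le\tp C$. Let $C_t$ be the cone of $C_{\le t-1}\to C_{\le t}$. Then $C$ is a finite iterated cone of the $C_t$, and $\tp C_t\le\tp C$. We say that $C$ has \emph{type} $t$ if it lies in $\cD_{\le t}\cap\cD_{>t-1}$, as $C_t$ does. Stacking preserves type, and a complex of two different types is contractible.

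Put $E_{n,t}=(1_n)_t$. These are the projectors of \cite{CH}, and they vanish unless $0\le t\le n$ and $t\equiv n \pmod 2$. Uniqueness of the triangles gives
\begin{equation}\label{proj}
C_t\simeq E_{m,t}\,C\simeq C\,E_{n,t},\qquad E_{n,t}E_{n,t}\simeq E_{n,t}.
\end{equation}

\begin{lem}\label{strata}
\begin{itemize}
\item[1)] $E_{n,t}\,E_{n+1,t'}\simeq0$ unless $t'=t\pm1$.
\item[2)] $\tp(\theta_n^{\,e}E_{n,t})\le -e\,t^2/2$ for every $e\in\Z$.
\item[3)] If $o$ and $o'$ have flux $k$, then $C(o,o')\cong C_{|k|}(o,o')$.
\end{itemize}
\end{lem}

\begin{proof}
1) Clearly $E_{n,t}\sqcup1_1\in\cD_{\le t+1}$. The adjoint of adding a strand is closing the last strand, which raises through-degree by at most one. So $E_{n,t}\sqcup1_1\in\cD_{>t-2}$. Parity excludes $t'=t$.

2) By \eqref{proj} the complex is equivalent to $E_{n,t}\,\theta_n^{\,e}\,(1_n)_{\le t}$. It is therefore enough to bound $E_{n,t}\,\theta_n^{\,e}\,a$, for $a$ flat of through-degree at most $t$. This is contractible if the through-degree is less than $t$. Otherwise write $a=a'a''$, with $t$ points in the middle, so that $\theta_n^{\,e}a\simeq a'\theta_t^{\,e}a''$. Once its kinks are removed, $\theta_t^{\,e}$ has a single term of through-degree $t$, and this term lies in degree $-et^2/2$. The other terms are killed by $E_{n,t}$, and $\tp E_{n,t}\le0$.

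3) A tangle of through-degree less than $|k|$ has no orientation of flux $k$. On the other hand, $(o,o')$ extends over some flat tangle of through-degree $|k|$, so by \eqref{ss} we have $D(o,o')=0$ for $D\in\cD_{>|k|}$.
\end{proof}

\section{Pure complexes}

Here we introduce the complexes that take the place of crossingless diagrams, and we estimate the effect of $P$ on them.

Write $y^+=\max(y,0)$. For an integer $t\ge0$ define
$$
\varphi(t)=\sum_{i\ge1}(t-ip)^+,\qquad \pi(t)=\pi(-t)=\frac t2+\varphi(t).
$$
The function $\varphi$ is non-decreasing and $\varphi(t+p)=\varphi(t)+t$. Also,
\begin{equation}\label{pi}
\pi(k\pm p)=\pi(k)+p/2\pm k\qquad\text{for all }k\in\Z .
\end{equation}
A complex $Y\in\cK(n,n)$, with homological degrees in $\frac n2+\Z$, is \emph{pure} if for all $t\ge0$
\begin{equation}\label{pure}
\tp Y_t\le-\pi(t)\qquad\text{and}\qquad\tp\,(Y^\vee)_t\le\pi(t).
\end{equation}
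Quantum shifts and finite sums preserve purity. If $X$ and $Y$ are pure, then $(X^\vee Y)_t\simeq(X^\vee)_tY_t$ has top at most zero for each $t$. Therefore
\begin{equation}\label{boxneg}
H^i\Hom(X,Y)=0\qquad\text{for }i>0 .
\end{equation}

Let $Y[-i]$ denote $Y$ with its homological degrees raised by $i$. A \emph{pure resolution} of $C$ is a homotopy equivalent complex of the form $\bigoplus_{i\in\Z}Y^i[-i]$, with finitely many pure summands $Y^i$, whose differential consists of those of the $Y^i$ and of components $Y^i\to Y^{i'}$ with $i'>i$.

\begin{prop}\label{resol}
Every $C\in\cK(n,n)$ with homological degrees in $\frac n2+\Z$ has a pure resolution.
\end{prop}

\begin{proof}
By \eqref{boxneg}, there are no non-trivial extensions with quotient $Y[-i]$ and subcomplex $Y'[-i']$ when $Y,Y'$ are pure and $i\ge i'$. So any iterated cone of shifted pure complexes can be reordered into a pure resolution. It remains to obtain in this way each flat tangle $a$ of through-degree $t$, placed in degree $-\pi(t)$. We use induction on $t$.

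Write $a=a'a''$ with $t$ points in the middle, and take $e>0$. Let $X$ and $X'$ be $a'\theta_t^{\,e}a''$ and $a'\theta_t^{-e}a''$, with kinks removed, and shifted so that the term coming from the trivial braid is our copy of $a$. This term is a quotient of $X$ and a subcomplex of $X'$. We obtain maps $X\to a\to X'$ whose cones are equivalent to bounded complexes of tangles of through-degree less than $t$. By Lemma~\ref{strata}, for $u\le t$ we have
$$
\tp X'_u\le-\pi(t)-\tfrac e2(t^2-u^2),\qquad \tp\,(X^\vee)_u\le\pi(t)-\tfrac e2(t^2-u^2),
$$
and both complexes are contractible for $u>t$. For $e$ large, then, $X'$ satisfies the first condition in \eqref{pure} and $X$ satisfies the second.

By induction the cone $Q$ of $X\to X'$ has a pure resolution. Let $Q^+$ be its subcomplex formed by the summands with $i\ge0$, and let $Q^-$ be the quotient. Let $Y$ be the fibre of $X'\to Q\to Q^-$. We have exact triangles
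$$
Q^-[-1]\to Y\to X',\qquad X\to Y\to Q^+ .
$$
The first triangle gives the first condition in \eqref{pure} for $Y$, and the second gives the second. So $Y$ is pure. Now $X'$, and hence $a$, is an iterated cone of shifted pure complexes.
\end{proof}

The choice of $\pi$ is explained by the following inequalities. This is the step that uses the particular form of the curve $\gamma$.

\begin{lem}\label{paths}
Let $t_0,\dots,t_p$ be non-negative integers with $t_i=t_{i-1}\pm1$, and put $y_i=(t_i^2-t_{i-1}^2)/2$. Then
\begin{align}
\frac{p-1}2-y_1-\sum_{i=1}^{p-1}(y_{i+1}-y_i)^+&\le\pi(t_0)-\pi(t_p),\label{in1}\\
\frac{p-1}2+y_1-\sum_{i=1}^{p-1}(y_i-y_{i+1})^+&\le\pi(t_p)-\pi(t_0).\label{in2}
\end{align}
\end{lem}

\begin{proof}
Regard the sequence as a path, and call its interior local maxima and minima peaks and valleys. The difference $y_{i+1}-y_i$ is $1-2t_i<0$ at a peak, $1+2t_i$ at a valley, and $1$ elsewhere. Let $\epsilon=t_1-t_0$, so that $y_1=\epsilon t_0+\frac12$. Let $d$ be the number of downward steps, so that $t_p-t_0=p-2d$. The two inequalities become
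\begin{align}
-\epsilon t_0-d+\#\{\text{peaks}\}-2\sum_{\text{valleys}}t_i&\le\varphi(t_0)-\varphi(t_p),\label{in3}\\
\epsilon t_0+d-\sum_{\text{peaks}}(2t_i-1)&\le\varphi(t_p)-\varphi(t_0).\label{in4}
\end{align}
For a monotone path both are equalities. Suppose that the path is not monotone, and let $v$ be its minimum. Since $t_0,t_p\in[v,v+p]$, we have $|\varphi(t_0)-\varphi(t_p)|\le v$. It suffices to show that both left sides are at most $-v$.

Consider \eqref{in3}. Every peak is followed by a downward step, so if $\epsilon=1$ the left side is at most $-t_0$. If $\epsilon=-1$, let $v_1$ be the height of the first valley. The first $t_0-v_1$ downward steps do not follow a peak, so the left side is at most $t_0-(t_0-v_1)-2v_1=-v_1$.

In \eqref{in4}, split $d$ among the maximal descents. A descent from a peak of height $u$ to height $v'$ contributes $(u-v')-(2u-1)=1-u-v'\le0$. If $\epsilon=1$, the first peak has $u\ge t_0+1$, so its contribution plus $t_0$ is at most $-v'$. If $\epsilon=-1$, the length of the initial descent minus $t_0$ equals $-v_1$.
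\end{proof}

\begin{prop}\label{estimate}
Let $Y$ be pure and $N\ge0$. Up to homotopy equivalence, $P^NY$ is a finite iterated cone of complexes $g^{-1}Qg$, where $g$ is a braid, $Q$ has some type $t$, and $\tp Q\le-\pi(t)$. The same holds for $(P^NY)^\vee$, with the bound $\tp Q\le\pi(t)$.
\end{prop}

\begin{proof}
Let $Y$ have $n$ strands, so that $P^NY=Y\omega$ with $\omega=\omega_n\omega_{n+p}\cdots\omega_{n+(N-1)p}$. The trivial braid on $n+Np$ strands is a finite iterated cone of the products
$$
E_\tau=E_{n,t_0}E_{n+1,t_1}\cdots E_{n+Np,\,t_{Np}},\qquad\tau=(t_0,\dots,t_{Np}).
$$
By Lemma~\ref{strata} we only need sequences with steps $\pm1$. Fix one, put $t=t_{Np}$, and define $y_i$ as in Lemma~\ref{paths}. We examine $E_\tau Y\omega$ using a word for $\omega$ that is adapted to $\tau$.

The letters $\sigma_{n+i}$ occur in $\omega$ in increasing order, each at most once. Replace $\sigma_{n+i}$ by the right side of \eqref{JM} whenever $y_{i+1}>y_i$. The new factor $J_{n+i+1}$ commutes with everything to its left, and the new factor $J_{n+i}^{-1}$ with everything to its right. The initial factor $J$ of each block of $\omega$ can also be moved to the left. Hence $\omega=g'wg$, where $g$ and $g'$ are products of the $J_r^{\pm1}$ and $w$ is a word of length $N(p-1)$ in the $\sigma_r^{\pm1}$. So
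$$
E_\tau Y\omega\simeq g^{-1}Qg,\qquad Q=g\,E_\tau Yg'\,w,
$$
and $Q$ has type $t$.

By Lemma~\ref{central} and \eqref{proj}, the complexes $Y$, $\theta_{n+i}$ and $E_{n+i,t_i}$ all commute with one another up to equivalence. Writing $gg'=\prod_i\theta_{n+i}^{\,c_i}$, we get
$$
g\,E_\tau Yg'\simeq Y_{t_0}\prod_{i=0}^{Np}\theta_{n+i}^{\,c_i}E_{n+i,t_i}.
$$
By Lemma~\ref{strata}, the top of this complex is at most $-\pi(t_0)-\sum_i c_it_i^2/2$. Thus each factor $J_{n+i}^{\pm1}$ of $gg'$ contributes $\mp y_i$ to the bound. Each letter of $w$ contributes $\frac12$. The total contribution of each of the $N$ blocks is the left side of \eqref{in1} for the corresponding part of $\tau$. Adding these inequalities gives $\tp Q\le-\pi(t)$.

For the dual, make the substitution \eqref{JM} whenever $y_{i+1}<y_i$ instead. Then $\omega^{-1}Y^\vee E_\tau\simeq g^{-1}Qg$ with $Q=w^{-1}g'^{-1}Y^\vee E_\tau\,g^{-1}$. The contributions of the $J_r$ change sign, and \eqref{in2} gives $\tp Q\le\pi(t)$.
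\end{proof}

\section{The trace category}

The conjugating braids in Proposition~\ref{estimate} disappear when tangles are closed in $V$. We exploit this by means of the derived horizontal trace $\cA$ of the categories $\cK(m,n)$, constructed as in \cite{GHW}.

The objects of the dg category $\cA$ are the complexes in the categories $\cK(n,n)$, $n\ge0$. For $C\in\cK(m,m)$ and $D\in\cK(n,n)$, the complex $\Hom_\cA(C,D)$ is the Hochschild chain complex of $\cK(n,m)$ over $R$, with coefficients in the bimodule
$$
(c',c)\mapsto\Hom(c'C,\,Dc).
$$
Chains of length $l$ are shifted down by $l$. Composition is given by stacking and the shuffle product. A morphism $f\colon cC\to Dc$ defines a chain of length zero, which we denote by $(c,f)$. We use the following standard properties.

\begin{itemize}
\item[i)] By Morita invariance, $\cK(n,m)$ may be replaced by $\cB(n,m)$ when computing the homology of $\Hom_\cA(C,D)$.
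\item[ii)] The rule $f\mapsto(1_n,f)$ is a dg functor $\cK(n,n)\to\cA$.
\item[iii)] The morphism $(D,\id)\colon CD\to DC$ is a homotopy equivalence. An inverse is given by $D^\vee$ together with the unit and counit of the adjunction.
\item[iv)] $Z$ extends to a dg functor on $\cA$. It kills chains of positive length, and it sends $(c,f)$ to the composite $Z(C)\to Z(c^\vee cC)\to Z(c^\vee Dc)=Z(Dcc^\vee)\to Z(D)$.
\end{itemize}
By iv), a cycle $f$ of $\cA$ induces a linear map $\Lambda(f)$. For a cycle $(c,f)$, its component $C(o,o)\to D(o',o')$ is the partial trace, over $c(o',o)$, of the block
\begin{equation}\label{block}
c(o',o)\otimes C(o,o)\to D(o',o')\otimes c(o',o)
\end{equation}
of $f$. In particular the decomposition by flux is preserved, already at the chain level.

Let $\cS$ be the dg subcategory of $\cA$ whose objects are the complexes $P^NY$, with $Y$ pure and $N\ge0$, and whose morphisms are all those of quantum degree zero. Its morphism complexes are graded by $\Z$.

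\begin{teo}\label{negative}
If $X$ and $X'$ are objects of $\cS$, then $H^i\Hom_\cA(X,X')=0$ for $i>0$.
\end{teo}

\begin{proof}
For $C\in\cD(m,m)$ and $D\in\cD(n,n)$, let $\langle C,D\rangle$ be the Hochschild complex of $\cB(n,m)$ with coefficients in $\Hom(c',DcC)$. By adjunction and i), $\Hom_\cA(X,X')$ is quasi-isomorphic to $\langle X^\vee,X'\rangle$. The pairing is exact in each variable, and it has three further properties.

First, it has no homology above degree $\tp C+\tp D$, since $\cB(n,m)$ lies in homological degree zero. Second, it is acyclic when $C$ and $D$ have different types, since then every $DcC$ is contractible. Third, $\langle C,D_1D_2\rangle\simeq\langle C,D_2D_1\rangle$. To see this, take the Hochschild complex in two variables $c,d$ with coefficients in
$$
\Hom(c',D_1d)\otimes_R\Hom(d',D_2\,c\,C).
$$
By the Yoneda lemma, contracting the bar construction in $d$ gives the left side, and contracting it in $c$ gives the right side. The same argument applies to the first variable.

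Now decompose $X^\vee$ and $X'$ by Proposition~\ref{estimate}. The third property removes the conjugating braids. By the second, only pairs of the same type $t$ contribute. By the first, these have no homology above degree $\pi(t)-\pi(t)=0$.
\end{proof}

We can now form weight complexes, in the sense of \cite{Bo}. Let $\cS'\subset\cS$ be obtained by keeping the morphisms of negative degree and the cycles of degree zero. By Theorem~\ref{negative} this inclusion is a quasi-equivalence, so it induces an equivalence between the homotopy categories of finite twisted complexes. The projection $\cS'\to H^0\cS$ takes twisted complexes to ordinary ones. By ii) and Proposition~\ref{resol}, every object of $\cA$ is equivalent to a twisted complex over $\cS$, possibly after a homological shift by $\frac12$, which we undo at the end. We obtain a functor
$$
W\colon H^0\cA\to K^b(H^0\cS)
$$
to the homotopy category of bounded complexes of finite sums of objects of $H^0\cS$. It is defined on morphisms of quantum degree zero and commutes with shifts. It takes exact triangles of $\cK(n,n)$ to exact triangles.

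Concretely, suppose that $C$ has a pure resolution with components $d^i\colon Y^i\to Y^{i+1}$. Since $P$ is a dg functor on $\cK(n,n)$, we have
\begin{equation}\label{W}
W(C)=(Y^i,d^i)\qquad\text{and}\qquad W(PC)=(PY^i,Pd^i).
\end{equation}

\begin{lem}\label{lee}
There are isomorphisms $H^i\big(\Lambda_k(W(C))\big)\cong\Lambda_k^{\,i-\pi(k)}(C)$, natural on $H^0\cA$. On the left $\Lambda_k$ is applied term by term, and on the right the superscript is the homological degree.
\end{lem}

\begin{proof}
Let $Y$ be pure. By Lemma~\ref{strata} and \eqref{pure}, the space $\Lambda_k(Y)$ lies in degrees at most $-\pi(k)$, and its dual lies in degrees at most $\pi(k)$. So it is concentrated in degree $-\pi(k)$. By \eqref{LP} and \eqref{pi}, the same is true for every object of $\cS$. Thus the flux $k$ part of $Z$ at $H=1$ is a dg module over $\cS'$ with homology in a single degree. As $\cS'$ has no morphisms of positive degree, truncation shows that this module is quasi-isomorphic to its homology. Extending to twisted complexes gives the claim.
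\end{proof}

The last lemma of this section supplies the morphisms that involve $\gamma$.

\begin{lem}\label{morph}
\begin{itemize}
\item[1)] For each homogeneous cycle $f\in\Hom_\cA(C,D)$ there is a cycle $f'\in\Hom_\cA(PC,PD)$, of the same bidegree, with $\Lambda(f')=\Lambda(f)\otimes\id_U$.
\item[2)] For each $C$ there is a cycle $\eta\in\Hom_\cA(C,P^2C)$, of bidegree zero, with $\Lambda(\eta)(v)=v\otimes(\up\otimes\dn+\dn\otimes\up)$.
\end{itemize}
\end{lem}

\begin{proof}
1) Let $C$ and $D$ have $m$ and $n$ strands, and write $\tilde c=c\sqcup1_p$. The braid $\omega_n$ is the product of $\theta_{n+1}$, $\theta_n^{-1}$ and a braid on the last $p$ strands. So Lemma~\ref{central} gives an equivalence $\tilde c\,\omega_m\simeq\omega_n\tilde c$ that is natural in $c\in\cB(n,m)$ in the derived sense. We get a morphism in the derived category of $\cB(n,m)$-bimodules
$$
\Hom(c'C,Dc)\to\Hom(\tilde c'\tilde C\omega_m,\tilde D\,\tilde c\,\omega_m)\simeq\Hom\big(\tilde c'(PC),(PD)\,\tilde c\big).
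$$
Take Hochschild homology and push forward along $c\mapsto\tilde c$. Let $f'$ represent the image of $f$.

To compute $\Lambda(f')$, set $H=1$ in the whole construction. By \eqref{ss}, Hochschild homology is then spanned by cycles of length zero, so it suffices to treat these. The equivalence $\tilde c\,\omega_m\simeq\omega_n\tilde c$ comes from an isotopy, and so it preserves the bases of orientations. Hence, for each orientation of $\gamma$, the blocks \eqref{block} of the new cycle are those of the old one.

2) Let $C$ have $n$ strands. The braid $\omega_n\omega_{n+p}$ advances two sets of $p$ points along two nested circles around the first $n$ points. Join corresponding points by $p$ disjoint arcs in the annulus between the circles, all lying to the right of the first $n$ points. The braid permutes these arcs. Push them out of the plane to obtain an $(n+2p,n)$-tangle $c=1_n\sqcup c_0$. Moving the arcs along the braid gives an isotopy from $c$ to $\omega_n\omega_{n+p}\,c$. The arcs sweep out the annulus between the two copies of $\gamma$, which realizes their framing, so the induced map has bidegree zero. Stacking with $C$ gives $f\colon cC\to(P^2C)\,c$, and we put $\eta=(c,f)$. An orientation of the two copies of $\gamma$ extends over $c_0$ exactly when they are oppositely oriented, and then it extends uniquely. The formula follows from \eqref{block}.
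\end{proof}

\section{Filtrations}

In Khovanov's construction each crossingless diagram is assigned a graded vector space. In this section we define its counterpart for the objects of $\cS$.

Represent a class in $\Z/p$ by the integer $b$ with $-p/2<b\le p/2$, and put
$$
\Lambda^b(C)=\bigoplus_{k\equiv b\ (\mathrm{mod}\ p)}\Lambda_k(C).
$$
Define $\alpha\colon\Lambda^b(C)\to\Lambda^b(PC)$ and $\beta\colon\Lambda^b(PC)\to\Lambda^b(C)$ by
$$
\alpha(v)=v\otimes(\up+\dn),\qquad\beta(v\otimes\up)=\beta(v\otimes\dn)=v .
$$
These are the maps that one expects from the disk bounded by $\gamma$ in $L(p,1)$.

Let $\xi$ be a homology class of $Z(P^NC)$, homogeneous in both gradings, with quantum degree $j(\xi)$. Set $H=1$, project to $\Lambda_b(P^NC)$, and apply $\beta^N$. Call the result $\kappa(\xi)\in\Lambda^b(C)$. For $d\in\frac12\Z$ define
$$
\cF^d\Lambda^b(C)=\operatorname{span}\{\kappa(\xi)\mid N\ge0,\ j(\xi)+N\ge d\}.
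$$
This is a decreasing filtration. It is exhaustive, because any flux congruent to $b$ can be changed into $b$ by adding oriented copies of $\gamma$. We say that a linear map has \emph{filtered degree} $e$ if it takes $\cF^d$ into $\cF^{d+e}$ for all $d$.

\begin{lem}\label{filtered}
A homogeneous cycle of $\cA$ of quantum degree $e$ induces a map of filtered degree $e$ on $\Lambda^b$. The maps $\alpha$ and $\beta$ have filtered degree $1$.
\end{lem}

\begin{proof}
Given a cycle $f$, apply Lemma~\ref{morph} $N$ times to obtain $f^{(N)}\colon P^NC\to P^ND$. Since $\Lambda(f)$ preserves flux, we have $\Lambda(f)\kappa(\xi)=\kappa(Z(f^{(N)})\xi)$, which proves the first claim. A class for $P^N(PC)$ is a class for $P^{N+1}C$, which proves the claim for $\beta$. Finally, $\alpha=\beta\circ\Lambda(\eta)$.
\end{proof}

As $N$ is unbounded, a non-zero vector might a priori lie in every $\cF^d$. The following genus bound prevents this. Let $r=|b|$, and let $o_b$ be the orientation of $1_r$ with flux $b$.

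\begin{lem}\label{genus}
If a vector of $\cF^d\Lambda^b(1_r)$ has non-zero coefficient at $o_b$, then $d\le r$.
\end{lem}

\begin{proof}
Suppose that $\kappa(\xi)$ has non-zero coefficient at $o_b$, where $\xi$ is a homogeneous class of $Z(P^N1_r)$. We must show that $j(\xi)+N\le r$.

Extend $o_b$ over the $N$ copies of $\gamma$, and let $u$ be their algebraic number. This orientation has flux $b+pu$ and writhe $pu^2+2bu$. Only $u=0$ contributes to $\kappa(\xi)$, so $N$ is even and $\xi$ has homological degree zero. For even $u\neq0$ the writhe is not zero. Hence the coefficient in question is the sum of the coefficients of $\xi$, at $H=1$, over \emph{all} orientations that extend $o_b$.

In $S^3$, the curve $\gamma$ is a $p$-framed core of the solid torus complementary to $V$. So the closure of $P^N1_r$ is isotopic in $S^3$ to that of $B=\theta_N^{\,p}M$, where $M$ is the tangle $1_N$ encircled by $r$ parallel unlinked circles.

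Let $a$ be a flat $(N,N)$-tangle of through-degree $t$. In $Ma$ the circles can be moved so as to surround only $t$ strands. This leaves $2rt$ crossings, so $\tp(Ma)\le rt$. Since $M_{\le t}\simeq M(1_N)_{\le t}$, it follows that $\tp M_t\le rt$. By Lemma~\ref{strata} and $r\le p/2$,
$$
\tp B_t\le rt-pt^2/2<0\qquad\text{for }t\ge2 .
$$
Only even $t$ occur, so $H^0Z(BE_{N,0})\to H^0Z(B)$ is onto.

The complex $E_{N,0}$ consists of tangles $a$ of through-degree zero, placed in degrees $\le0$. For each of them, $Ba$ is isotopic to the flat tangle formed by $a$ and $r$ circles. Therefore $H^0Z(B)$ is spanned by the images of the modules $H^0Z(Ba)$ under dotted cobordisms $a\to1_N$, and each $H^0Z(Ba)$ is spanned by dotted disks. Thus $\xi$ is a sum of terms $H^l[\Sigma]$, where $\Sigma$ is a dotted cobordism from the empty link and
$$
j(\xi)=\chi(\Sigma)-2\,\#\{\text{dots}\}-2l .
$$
For one of these terms, the number of admissible orientations of $\Sigma$ that extend $o_b$ is odd. Every component of this $\Sigma$ that misses the $r$ circles then carries a dot, since otherwise reversing it would pair off these orientations.

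Cap the $N$ copies of $\gamma$ abstractly with disks. Each closed component of the resulting surface has Euler characteristic at most $2$ and carries a dot. There are at most $r$ other components, each of Euler characteristic at most $1$. Hence $j(\xi)+N\le r$.
\end{proof}

\begin{prop}\label{finite}
For every $C\in\cK(n,n)$ we have $\cF^d\Lambda^b(C)=0$ when $d$ is large.
\end{prop}

\begin{proof}
The space $\Lambda^b(C)$ is finite-dimensional, so it suffices to show that no $v\neq0$ lies in every $\cF^d$. For a suitable $N$, the vector $\alpha^N(v)$ has a non-zero component in $(P^NC)(o,o)$ for some $o$ of flux $b$. Choose a flat tangle $c$ for which $c(o_b,o)$ is one-dimensional. By \eqref{ss} and \eqref{block}, at $H=1$ there is a cycle $(c,f)\colon P^NC\to1_r$ that takes $\alpha^N(v)$ to a vector with non-zero coefficient at $o_b$. This cycle is a sum of specializations of homogeneous cycles, and one of them has the same property. Let $e$ be its quantum degree. If $v\in\cF^d$, then Lemmas~\ref{filtered} and~\ref{genus} give $d+N+e\le r$.
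\end{proof}

\section{Khovanov homology}

We are ready to define the invariant. By Lemma~\ref{filtered} and Proposition~\ref{finite}, $\Lambda^b$ is an additive functor from $H^0\cS$ to finite-dimensional vector spaces with a finite filtration. For an $(n,n)$-tangle $T$, apply it term by term to obtain the filtered complex
$$
\cC(T,b)=\Lambda^b\big(W(T)\big).
$$
By Lemma~\ref{lee}, its total homology has as a basis the orientations of the closure of $T$ that represent $b$ in $H_1(L(p,1))$.

\begin{teo}\label{invariance}
If $T$ and $T'$ have isotopic closures in $L(p,1)$, then $\cC(T,b)$ and $\cC(T',b)$ are filtered homotopy equivalent. The equivalence can be chosen to send the class of each orientation to the class of the corresponding orientation.
\end{teo}

\begin{proof}
We check the moves of Proposition~\ref{moves}. By ii) and iii), the moves $M_1$ and $M_2$ give isomorphisms in $H^0\cA$, and these preserve the bases of orientations.

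Let $T'=(PT)e_n$, and let $\mu\colon PT\to T'$ and $\nu\colon T'\to PT$ be the two saddles. They induce chain maps of filtered degree $-1$, which we denote by the same letters. Choose a pure resolution $(Y^i)$ of $T$. By \eqref{W} and the naturality of \eqref{LP}, the maps $\alpha$ and $\beta$ define, term by term, chain maps of filtered degree $1$ between $\cC(T,b)$ and $\cC(PT,b)$. So we have chain maps of filtered degree zero
$$
\cC(T,b)\xrightarrow{\ \mu\alpha\ }\cC(T',b)\xrightarrow{\ \beta\nu\ }\cC(T,b).
$$

The composite $\nu\mu$ is a tube. It equals $x_n+x_{n+1}+H$, where $x_i$ is a dot at the $i$-th lower end, and therefore it acts on $W(PT)$ term by term. On $\Lambda(PY^i)$ it is the projection to the summands in which the points $n$ and $n+1$ are oppositely oriented. For each $o$, exactly one of the two orientations of $\gamma$ meets this condition. Hence $\beta\nu\mu\alpha$ is filtered homotopic to the identity.

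It follows that $\mu\alpha$ is injective on the homology of the associated graded complexes. So a forward move $M_3$ cannot decrease the dimension of this homology. By the last statement of Proposition~\ref{moves}, it cannot increase it either. Thus $\mu\alpha$ is an isomorphism on the homology of the associated graded complexes. For finitely filtered complexes of vector spaces, this implies that it is a filtered homotopy equivalence.

Finally, under the isomorphisms of Lemma~\ref{lee}, the map $\alpha$ adds $\gamma$ with both orientations, and $\mu$ keeps the one that is compatible with the band. So $\mu\alpha$ preserves the classes of orientations.
\end{proof}

For a link $L\subset L(p,1)$ we may now write $\cC(L,b)$. Its \emph{Khovanov homology} is
$$
\Kh^{h,j}(L,b)=H^h\big(\cF^j\cC(L,b)\,/\,\cF^{j+\frac12}\cC(L,b)\big).
$$
For a link $K\subset S^3$, let $\Kh(K)$ be its ordinary Khovanov homology over $\F$, graded as in Section 3.

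\begin{teo}\label{main}
For every $p\ge1$ and $b\in\Z/p$, the bigraded vector space $\Kh(L,b)$ is a finite-dimensional invariant of framed links $L\subset L(p,1)$, with the following properties.
\begin{itemize}
\item[1)] $\Kh(\emptyset,0)=\F$ in bidegree $(0,0)$, and $\Kh(\emptyset,b)=0$ for $b\ne0$.
\item[2)] If $K$ lies in a ball disjoint from $L$, then $\Kh(L\cup K,b)\cong\Kh(L,b)\otimes\Kh(K)$. In particular, $\Kh(K,0)\cong\Kh(K)$.
\item[3)] If $L_0$ and $L_1$ are the two resolutions of a crossing of $L$ inside a ball, there is a long exact sequence
\begin{multline*}
\cdots\to\Kh^{h-\frac12,\,j-\frac12}(L_1,b)\to\Kh^{h,j}(L,b)\to\Kh^{h+\frac12,\,j+\frac12}(L_0,b)\\
\to\Kh^{h+\frac12,\,j-\frac12}(L_1,b)\to\cdots
\end{multline*}
\item[4)] There is a spectral sequence from $\Kh(L,b)$ to the vector space whose basis is the set of orientations of $L$ that represent $b$.
\item[5)] A positive twist of the framing shifts the bigrading by $(-\frac12,-\frac32)$.
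\end{itemize}
\end{teo}

\begin{proof}
Invariance is Theorem~\ref{invariance}. Property 4) follows from Lemma~\ref{lee} and the finiteness of the filtration, and 5) holds already for complexes of tangles.

1) The empty tangle is pure, and $\Lambda(\emptyset)=\F$ has flux zero. Its generator lies in $\cF^0$, by taking $N=0$, and it does not lie in $\cF^{1/2}$, by Lemma~\ref{genus}.

2) Present the link by $T\sqcup K$. Its complex is isomorphic to $T\otimes_RZ(K)$, so $W(T\sqcup K)=W(T)\otimes_RZ(K)$. After applying $\Lambda^b$ and passing to the associated graded complex, $H$ acts as zero. The K\"unneth formula gives the claim.

3) Move the ball into $V$, and present the three links by tangles $T$, $T_0$, $T_1$ that differ only at that crossing. Then $T$ has $T_1$, shifted by $(\frac12,\frac12)$, as a subcomplex, and the quotient is $T_0$ shifted by $(-\frac12,-\frac12)$. The resulting exact triangle is preserved by $W$ and by any additive functor applied term by term.
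\end{proof}

\section{Skein module and Rasmussen invariant}

We conclude by relating $\Kh$ to the Kauffman bracket and to cobordisms.

The Kauffman bracket skein module of $L(p,1)$ is the $\Z[A^{\pm1}]$-module spanned by framed links, with the relations $L=AL_0+A^{-1}L_1$ and $L\cup O=(-A^2-A^{-2})L$, where $O$ is a trivial circle. Hoste and Przytycki \cite{HP} proved that it is free on $z^r$, $0\le r\le\lfloor p/2\rfloor$, where $z^r$ is the closure of $1_r$. With $\iota=\sqrt{-1}$, define the graded Euler characteristic
$$
\chi_b(L)=\sum_{h,j}\iota^{\,2(h-j)}A^{-2j}\dim\Kh^{h,j}(L,b)\in\Z[\iota][A^{\pm1}].
$$

\begin{teo}\label{skein}
Each $\chi_b$ defines a $\Z[A^{\pm1}]$-linear map on the skein module of $L(p,1)$, and the map $(\chi_0,\dots,\chi_{\lfloor p/2\rfloor})$ is injective. Hence the Khovanov homology of a link determines its skein class.
\end{teo}

\begin{proof}
The shifts $(1,0)$, $\pm(\frac12,\frac12)$ and $(0,\pm1)$ multiply $\chi_b$ by $-1$, $A^{\mp1}$ and $-A^{\mp2}$ respectively. So the two skein relations follow from properties 3) and 2) of Theorem~\ref{main}.

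At $A=\iota^{-1}$ the weight of the bidegree $(h,j)$ is $\iota^{2h}$. This value of $\chi_b(L)$ can therefore be computed from the total homology of $\cC(L,b)$. By Lemma~\ref{lee}, it equals $\sum\iota^{2\pi(k)}$ for $L=z^r$, where the sum runs over the orientations whose flux $k$ is congruent to $b$.

Let $0\le r,b\le p/2$. If $r<b$ the sum is empty. If $r=b$ it has one term, or two equal terms when $b=p/2$. So at $A=\iota^{-1}$ the matrix $(\chi_b(z^r))$ is triangular with non-zero diagonal. Its determinant is thus a non-zero Laurent polynomial, which proves injectivity.
\end{proof}

The homology is stronger than the skein class, even for knots that are not null-homologous. For example, let $p\ge3$, and let $z\sharp K$ be the connected sum of the core with a $0$-framed local knot $K$. It is the closure of a $(1,1)$-tangle, whose complex is isomorphic to one made of shifted copies of $1_1$. The tangle $1_1$ is pure when placed in degree $-\frac12$. The space $\Lambda^1(1_1)$ is one-dimensional, so both $H$ and the dot act as zero on its associated graded space. Therefore $\Kh(z\sharp K,1)$ is the reduced Khovanov homology of $K$, up to a shift. The skein class of $z\sharp K$ depends only on the Jones polynomial of $K$. The knots $5_1$ and $10_{132}$, with suitable chiralities, share this polynomial but have different Khovanov homology \cite{BN1}.

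Now let $L$ be a non-empty oriented link, with homology class $b$. Choose a framing, with push-off $L'$, and let $\ell(L)$ be the largest $d$ such that the class of the orientation is represented by a cycle in $\cF^d\cC(L,b)$. Using the rational linking number, put
$$
s(L)=\ell(L)+1+\tfrac32\lk(L,L')\in\mathbb Q .
$$
The next statement has the same form as the bound of \cite{MW} for $\mathbb{RP}^3$. Genus bounds relative to a bounding 4-manifold are given in \cite{RW}.

\begin{cor}
The number $s(L)$ is an invariant of unframed oriented links in $L(p,1)$. For local links it is the Rasmussen invariant over $\F_2$. If $\Sigma\subset L(p,1)\times[0,1]$ is an oriented cobordism from $L_0$ to $L_1$, and each component of $\Sigma$ meets $L_0$, then
$$
s(L_1)\ge s(L_0)+\chi(\Sigma).
$$
\end{cor}

\begin{proof}
By Theorem~\ref{invariance}, $\ell$ is an invariant of framed oriented links. A positive twist of the framing lowers $\ell$ by $\frac32$ and raises the linking number by $1$, so $s$ does not change. For a local link $K$, the proof of Theorem~\ref{main} identifies $\cC(K,0)$ with $Z(K)$ at $H=1$, which gives the usual definition.

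Decompose $\Sigma$ into isotopies and Morse moves. After adjusting framings, each Morse move is a flat cobordism of tangle diagrams. It preserves $\lk(L,L')$ and induces a map whose filtered degree is its Euler characteristic. By Lemma~\ref{lee} and Theorem~\ref{invariance}, the composite map sends an orientation to the sum of the final orientations of its extensions over $\Sigma$. The orientation of $L_0$ has exactly one extension, so its class goes to that of $L_1$. The inequality follows.
\end{proof}

\end{document}
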